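\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\val}{val}

\title[Gonality sequences for arbitrary edge lengths]{The gonality sequence of complete multipartite graphs with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gonality sequence, metric graphs, complete multipartite graphs, plane curves}

\begin{document}

\begin{abstract}
We show that the complete metric graph on $d$ vertices has the gonality sequence of a smooth plane curve of degree $d$, whatever the lengths of its edges, and we classify the divisors attaining it. This solves a problem left open by Cools and Panizzut, who treated unit lengths. More generally, we compute the gonality sequence of every complete multipartite graph with arbitrary edge lengths. The same formula holds for all subdivisions of these graphs, and for general plane curves with assigned multiple points whose multiplicities add up to the degree. In contrast, the theory of splitting types on complete graphs does not extend to arbitrary lengths.
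\end{abstract}

\maketitle

\section{Introduction}

The divisor theory of Baker and Norine \cite{BN}, carried over to metric graphs in \cite{GK,MZ}, allows one to ask about a graph the classical questions on special linear systems of a curve. One of these concerns the \emph{gonality sequence} $(\gamma_r)_{r\geq1}$, where $\gamma_r$ is the least degree of a divisor of rank $r$, see \cite{LM}. In genus $g$ the Riemann--Roch Theorem gives $\gamma_r=g+r$ for $r\geq g$, so only the range $1\leq r<g$ is of interest.

For a graph $G$ and a vector $\ell$ of positive edge lengths, we write $G(\ell)$ for the resulting metric graph and $H$ for the sum of the vertices of $G$. Cools and Panizzut \cite{CP} computed the gonality sequence of $K_d(\ell)$ when all lengths equal one, and left the case of arbitrary lengths as an open problem. Our first result solves it, and also determines the extremal divisors.

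\begin{thm}\label{complete}
Let $1\leq r<g=\binom{d-1}{2}$, and write $r=\frac{k(k+3)}{2}-h$ with $1\leq k\leq d-3$ and $0\leq h\leq k$. For every choice of edge lengths $\ell$,
\[
\gamma_r\big(K_d(\ell)\big)=kd-h .
\]
Moreover, a divisor of degree $kd-h$ has rank $r$ if and only if it is linearly equivalent to $kH-E$ for some effective divisor $E$ of degree $h$.
\end{thm}

The formula is a special case of our main result. Let $K_{n_1,\dots,n_c}$ be the complete multipartite graph with $c\geq2$ classes of sizes $n_1,\dots,n_c\geq1$. Its number of vertices and its genus are
\[
d=\sum_{i=1}^c n_i \qquad\text{and}\qquad g=\binom{d-1}{2}-\sum_{i=1}^c\binom{n_i}{2}.
\]
For $1\leq r<g$, let $\delta_r$ be the minimum of
\[
kd-\sum_{i=1}^c a_in_i-h
\]
over all integers $1\leq k\leq d-3$, $0\leq a_i\leq n_i-1$ and $h\geq0$ such that
\begin{equation}\label{constraint}
r=\frac{k(k+3)}{2}-\sum_{i=1}^c\frac{a_i(a_i+1)}{2}-h .
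\end{equation}

\begin{thm}\label{main}
For every choice of edge lengths $\ell$, the gonality sequence of $K_{n_1,\dots,n_c}(\ell)$ is
\[
\gamma_r=\begin{cases}\delta_r & \text{if } r<g,\\ g+r & \text{if } r\geq g.\end{cases}
\]
\end{thm}

Besides \cite{CP}, the closest earlier work is that of Cools, D'Adderio, Jensen and Panizzut \cite{CDJP}, who computed the gonality sequence of complete bipartite graphs with unit lengths. For arbitrary lengths, Panizzut \cite{Pan} determined $\gamma_1$ for complete graphs with certain edges removed, including complete bipartite graphs. For finite complete multipartite graphs, $\gamma_1$ is computed in \cite{DG}, and Xu \cite{Xu} obtained partial results on further terms when all classes but one are single vertices.

\medskip

The proof is combinatorial. In Section \ref{prelim} we attach to a divisor $D$ a set $X(D)$ of integer vectors indexed by the vertices, and express $\rk(D)+1$ as the least possible sum of the positive entries of such a vector. In Section \ref{upper} we use this to construct divisors of degree $\delta_r$ and rank at least $r$. Section \ref{sharp} shows that no smaller degree is possible. The arguments of \cite{CP,CDJP} fire a fixed vertex a prescribed number of times, which requires equal lengths. We choose instead a vector in $X(D)$ whose entries cannot be brought closer together, and prove that its range of values is covered by a chain of disjoint cliques. This holds on every simple graph, with any lengths.

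Theorem \ref{complete} is proven in Section \ref{completesec}. In Section \ref{curves} we extend Theorem \ref{main} to all subdivisions of $K_{n_1,\dots,n_c}$, viewed as finite graphs, and to algebraic curves.

For unit lengths, Aono, Burkholder, Craig, Dikobe, Jensen and Norris \cite{Aono} refined \cite{CP} by showing that every divisor on $K_d$ has a splitting type, and that the possible types are those of line bundles on a plane curve. In Section \ref{splitting} we show that this refinement is false for arbitrary lengths.

\medskip

The formulas have their origin in the geometry of plane curves. Theorem \ref{complete} is the analogue of Max Noether's theorem on smooth plane curves, proven by Ciliberto \cite{Cil} and Hartshorne \cite{Har}. Now take a plane curve of degree $d$ with points $p_1,\dots,p_c$ of multiplicities $n_1,\dots,n_c$. Curves of degree $k$ with multiplicity $a_i$ at $p_i$, passing through $h$ further points of the curve, cut out a linear system of degree $kd-\sum a_in_i-h$ whose expected rank is \eqref{constraint}. The curve degenerates to a union of lines with $n_i$ lines through $p_i$, and after blowing up the points the dual graph is $K_{n_1,\dots,n_c}$. Theorem \ref{main} implies that these linear systems compute the whole gonality sequence of the general such curve (Corollary \ref{plane}).

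\section{Linear systems and admissible divisors}\label{prelim}

Throughout, $G$ is a connected graph without loops or multiple edges, $V$ is its vertex set, $d=|V|$, and $\Gamma=G(\ell)$ has genus $g=|E(G)|-d+1$. For $S\subseteq V$ we denote by $e(S)$ the number of edges with both ends in $S$. For a function $x$ on $V$ we put $x(S)=\sum_{v\in S}x(v)$. We write $t^+=\max\{t,0\}$, $t^-=\max\{-t,0\}$ and $\binom t2=t(t-1)/2$ for every integer $t$.

A \emph{divisor} is a finite integer combination of points of $\Gamma$. A \emph{rational function} $f$ is a continuous piecewise linear function with integer slopes, and the coefficient of $\ddiv(f)$ at $p$ is the sum of the incoming slopes of $f$ at $p$. We write $D\sim D'$ if $D-D'=\ddiv(f)$ for some $f$, and $|D|$ for the set of effective divisors equivalent to $D$. The \emph{rank} $\rk(D)$ is determined by
\[
h^0(D):=\rk(D)+1=\min\big\{\deg(E)\ \big|\ E\geq0,\ |D-E|=\emptyset\big\}.
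\]
Subtracting a point lowers the rank by at most one, so $\gamma_r$ is also the least degree of a divisor of rank at least $r$. We put $h^1(D)=h^0(K_\Gamma-D)$, where $K_\Gamma=\sum_{v\in V}(\val(v)-2)(v)$. The Riemann--Roch Theorem \cite{GK,MZ} states that
\[
h^0(D)-h^1(D)=\chi(D):=\deg(D)-g+1 .
\]
We will use that the vertex set is rank-determining.

\begin{thm}[\cite{Luo}, see also \cite{HKN}]\label{luo}
The minimum defining $h^0(D)$ is attained by a divisor $E$ supported on $V$.
\end{thm}

\begin{defi}
A divisor $F$ is \emph{admissible} if its restriction to the interior of each edge is either zero or a single point with coefficient one. In the first case the edge is \emph{free}, and in the second case we call the point a \emph{chip}. Given a total order $\prec$ on $V$, let $\indeg(v)$ be the number of free edges $uv$ with $u\prec v$, and put
\[
x_{F,\prec}(v)=F(v)+1-\indeg(v).
\]
We denote by $X(D)\subseteq\mathbb Z^V$ the set of all vectors $x_{F,\prec}$, where $F\sim D$ is admissible and $\prec$ is any total order.
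\end{defi}

Each edge is either free or carries one chip. Therefore
\begin{equation}\label{sum}
x(V)=\deg(D)+d-|E(G)|=\chi(D)\qquad\text{for all } x\in X(D).
\end{equation}
The set $X(D+jH)$ is obtained from $X(D)$ by adding $j$ to all entries.

\begin{exam}
On $K_d(\ell)$, the divisor $F=kH$ with any order gives a vector with entries $k+1,k,\dots,k+2-d$.
\end{exam}

Every divisor is equivalent to a $v_0$-reduced one, for any vertex $v_0$ \cite[Proposition 7]{MZ}. Combined with the description of reduced divisors through Dhar's burning algorithm in \cite[Section 3]{CDJP}, this gives the following.

\begin{lem}\label{reduced}
Let $v_0\in V$. Every divisor is equivalent to an admissible divisor $R$, effective away from $v_0$, for which there is a total order on $V$ starting with $v_0$ such that $R(v)<\indeg(v)$ for all $v\neq v_0$.
\end{lem}

The next statement is a variant of the rank formula of Baker and Norine \cite{BN}; see \cite{HKN,Bac} for metric versions. Divisors with at most one chip on each edge also appear in \cite{ABKS} and in \cite{AE}, from which we borrow the name.

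\begin{prop}\label{formula}
For every divisor $D$ on $\Gamma$,
\[
h^0(D)=\min_{x\in X(D)}\sum_{v\in V}x(v)^+\qquad\text{and}\qquad h^1(D)=\min_{x\in X(D)}\sum_{v\in V}x(v)^-,
\]
and the two minima are attained by the same vectors.
\end{prop}

\begin{proof}
By \eqref{sum} and Riemann--Roch, it is enough to prove the first formula.

Let $x=x_{F,\prec}\in X(D)$ and $F'=F-\sum_v x(v)^+(v)$, so that $F'(v)<\indeg(v)$ for every vertex $v$. We claim that $|F'|=\emptyset$, which gives $h^0(D)\leq\sum x(v)^+$. Suppose that $F'+\ddiv(f)\geq0$, and let $M$ be the set on which $f$ is minimal. For $p\in M$, the coefficient $F'(p)$ is at least the number of directions at $p$ that leave $M$. A component of $M$ in the interior of an edge would require two chips on that edge, so $M$ contains a vertex. Let $v$ be the first vertex in $M$, and let $uv$ be a free edge with $u\prec v$. Then $u\notin M$, and $M$ has no boundary point in the interior of $uv$. Hence this edge leaves $M$ at $v$. It follows that $F'(v)\geq\indeg(v)$, a contradiction.

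Conversely, by Theorem \ref{luo} there is an effective divisor $E$ of degree $h^0(D)$, supported on $V$, with $|D-E|=\emptyset$. Choose $R\sim D-E$ and $\prec$ as in Lemma \ref{reduced}. Since $R$ is not effective, $R(v_0)<0$, so $R(v)<\indeg(v)$ holds at all vertices. The divisor $F=R+E\sim D$ is admissible, and $x=x_{F,\prec}$ satisfies $x(v)\leq E(v)$ for all $v$. Thus $\sum x(v)^+\leq h^0(D)$.
\end{proof}

\section{An upper bound for the gonality sequence}\label{upper}

For divisors supported on the vertices there is a lower bound on the rank that does not involve the lengths.

\begin{lem}\label{vertex}
Let $A$ be a divisor supported on $V$ and let $0\leq s\leq d$. Then
\[
h^0(A)\geq\min_{S\subseteq V,\ |S|=s}\big(A(S)+s-e(S)\big).
\]
\end{lem}

\begin{proof}
Let $x=x_{F,\prec}\in X(A)$ with $F=A+\ddiv(f)$. For an edge $uv$, let $\sigma(u,v)$ be the incoming slope of $f$ at $u$ along $uv$. Put $\tau(u,v)=\sigma(u,v)-1$ if $uv$ is free and $v\prec u$, and $\tau(u,v)=\sigma(u,v)$ otherwise. The sum $\sigma(u,v)+\sigma(v,u)$ is $0$ on a free edge and $-1$ on an edge with a chip. Hence
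\[
\tau(u,v)+\tau(v,u)=-1\qquad\text{and}\qquad x(u)=A(u)+1+\sum_{uv\in E(G)}\tau(u,v).
\]

List the vertices by decreasing value of $f$, breaking ties according to $\prec$. We claim that $\tau(u,v)\geq0$ if $u$ is listed before its neighbor $v$. If $uv$ carries a chip, then from $v$ to $u$ the function $f$ has first slope $\sigma(u,v)+1$ and then slope $\sigma(u,v)$, so $f(u)\geq f(v)$ forces $\sigma(u,v)\geq0$. If $uv$ is free, then either $f(u)>f(v)$ and $\sigma(u,v)\geq1$, or $f(u)=f(v)$, $u\prec v$ and $\tau(u,v)=0$. This proves the claim.

For the set $S$ of the first $s$ vertices in the list, we obtain
\[
\sum_{v\in V}x(v)^+\geq x(S)\geq A(S)+s-e(S),
\]
and we conclude by Proposition \ref{formula}.
\end{proof}

\begin{prop}\label{existence}
Let $G=K_{n_1,\dots,n_c}$ with classes $V_1,\dots,V_c$. For $0\leq k\leq d-2$ and $a_1,\dots,a_c\geq0$, the divisor
\[
D_{k,a}=\sum_{i=1}^c\sum_{v\in V_i}(k-a_i)(v)
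\]
on $G(\ell)$ has degree $kd-\sum a_in_i$ and satisfies
\[
h^0(D_{k,a})\geq\binom{k+2}{2}-\sum_{i=1}^c\binom{a_i+1}{2}.
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{vertex} with $s=k+2$. If $|S|=k+2$ and $s_i=|S\cap V_i|$, then $e(S)=\binom{k+2}{2}-\sum\binom{s_i}{2}$. Therefore
\begin{align*}
D_{k,a}(S)+s-e(S)&=\binom{k+2}{2}+\sum_{i=1}^c\left[\binom{s_i}{2}-a_is_i\right]\\
&=\binom{k+2}{2}+\sum_{i=1}^c\left[\binom{s_i-a_i}{2}-\binom{a_i+1}{2}\right].
\end{align*}
The terms $\binom{s_i-a_i}{2}$ are nonnegative.
\end{proof}

If $(k,a,h)$ satisfies \eqref{constraint} and $v$ is a vertex, then $D_{k,a}-h(v)$ has rank at least $r$. The choice $k=d-3$, $a_i=n_i-1$, $h=g-1-r$ is always allowed and gives degree $g+r-1$. We have thus shown that
\begin{equation}\label{upperbound}
\gamma_r\leq\delta_r\leq g+r-1\qquad\text{for } 1\leq r<g.
\end{equation}

\section{Sharpness of the upper bound}\label{sharp}

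Until the proof of Theorem \ref{main} at the end of this section, $G$ is again any connected simple graph.

\begin{defi}
A \emph{transfer} on $x\in\mathbb Z^V$ subtracts an integer $t$ from $x(u)$ and adds it to $x(v)$, where $0<t<x(u)-x(v)$. A vector $x\in X(D)$ is \emph{balanced} if no transfer on $x$ produces an element of $X(D)$.
\end{defi}

\begin{rem}\label{balance}
This is the usual elementary move in the theory of majorization. It strictly decreases $\sum x(v)^2$, so from any element of $X(D)$ we reach a balanced one by finitely many transfers. A transfer does not increase $\sum x(v)^+$ and does not decrease $\min x$. In particular, the minima in Proposition \ref{formula} are attained by a balanced vector.
\end{rem}

Given $F$ and $\prec$, we write $u\to v$, and speak of an \emph{arrow}, if $uv$ is a free edge and $u\prec v$. The following lemma is the only step of this section in which chips are moved.

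\begin{lem}\label{arrows}
Every $x\in X(D)$ can be written as $x_{F,\prec}$ in such a way that, for each integer $j$ with $\min x<j\leq\max x$, there is an arrow $u\to v$ with $x(u)\geq j>x(v)$.
\end{lem}

\begin{proof}
Start from any representation $x=x_{F,\prec}$, and suppose that there is no such arrow for some $j$. Let $U=\{v\mid x(v)\geq j\}$. We call $e=uv$ a cut edge if $u\in U$ and $v\notin U$. By assumption $v\prec u$ for every free cut edge. Put $p_e=u$ if $e$ is free, and otherwise let $p_e$ be the chip on $e$. Let $\varepsilon>0$ be the minimum, over the cut edges, of the distance along $e$ from $p_e$ to $v$. Let $p_e'$ be the point obtained by moving $p_e$ a distance $\varepsilon$ towards $v$, and put
\[
F'=F+\sum_{e\text{ cut edge}}\big((p_e')-(p_e)\big).
\]
This divisor is admissible. It equals $F+\ddiv(f)$, where $f$ is $0$ on $U$, is $\varepsilon$ on $V\setminus U$, has slope one on the segments $[p_e,p_e']$ and is locally constant elsewhere. Let $\prec'$ be the order that puts $U$ first and agrees with $\prec$ on $U$ and on $V\setminus U$.

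We compare the contributions of a cut edge $e=uv$ to the two vectors. If $e$ was free, then $F(u)$ and $\indeg(u)$ both drop by one. If $p_e'=v$, then $e$ is now an arrow $u\to v$, and $F(v)$ and $\indeg(v)$ both rise by one. Nothing else changes at the vertices, so $x_{F',\prec'}=x$.

Since $p_e'=v$ for at least one cut edge, there is now an arrow as required for $j$. An arrow that served another value $j'$ goes from a larger to a smaller value of $x$. It was not a cut edge, since otherwise it would have served $j$, and so it is still an arrow. We can therefore treat the values of $j$ one after the other.
\end{proof}

\begin{defi}
Let $x$ be an integer-valued function on a nonempty set $S\subseteq V$. A \emph{clique chain} for $x$ is a sequence of pairwise disjoint cliques $Q_1,\dots,Q_q\subseteq S$ of $G$, together with integers
\[
\max x=j_0\geq j_1\geq\dots\geq j_q=\min x,
\]
such that $x$ maps $Q_t$ bijectively onto $\{j_t,j_t+1,\dots,j_{t-1}\}$ for every $t$.
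\end{defi}

\begin{prop}\label{cliques}
Every balanced vector $x\in X(D)$ has a clique chain. In particular, the values of $x$ form an interval of integers.
\end{prop}

\begin{proof}
If $x$ is constant, a single vertex is a clique chain, so assume that it is not. Write $x=x_{F,\prec}$ as in Lemma \ref{arrows}. The arrows generate a partial order $\leq$ on $V$, and replacing $\prec$ by any linear extension of $\leq$ does not change $x$. For $u\leq v$, there is a linear extension in which the elements of the interval $[u,v]$ are consecutive: list first the elements below $v$ that are not in $[u,v]$, then the interval, and then the rest.

\medskip\noindent\textbf{Step 1: descents.}
Suppose that $v$ covers $u$ in the partial order, so that $u\to v$. Take a linear extension in which $u$ and $v$ are consecutive and exchange them. This lowers $x(u)$ by one and raises $x(v)$ by one. As $x$ is balanced, $x(u)\leq x(v)+1$. Hence $x$ drops by at most one at each step of a saturated chain.

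We call a cover $u\to v$ with $x(u)=x(v)+1$ a \emph{descent}, with \emph{tail} $u$ and \emph{head} $v$. Refining the arrows of Lemma \ref{arrows} to saturated chains, we find a descent from the value $j$ to the value $j-1$ whenever $\min x<j\leq\max x$.

\medskip\noindent\textbf{Step 2: choice of descents.}
We choose one such descent $e_j$ for each $j$, in increasing order of $j$. The first one is arbitrary. Given $e_j$, we choose $e_{j+1}$ with head different from the tail of $e_j$ whenever this is possible. The chosen descents form vertex-disjoint directed paths. The function $x$ maps each path bijectively onto an interval, and these intervals cover the range of $x$, with consecutive ones sharing an endpoint. It remains to prove that each path $w_0\to w_1\to\dots\to w_s$ is a clique. By our choice, it has the following property:
\begin{equation}\tag{$\ast$}\label{unique}
\text{for $0<i<s$, every descent to the value $x(w_i)$ has head $w_i$.}
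\end{equation}

\medskip\noindent\textbf{Step 3: the paths are cliques.}
Suppose that $w_a$ and $w_b$ are not joined by a free edge, where $a<b$ and $b-a$ is minimal. Then $b-a\geq2$. By Step 1, every saturated chain from $w_a$ to $w_b$ contains a descent to each value $x(w_i)$ with $a<i<b$. By \eqref{unique}, it contains all the vertices $w_a,\dots,w_b$. Each of these covers the previous one, so the chain contains nothing else. Therefore
\[
[w_a,w_b]=\{w_a,w_{a+1},\dots,w_b\}.
\]

Take a linear extension in which these vertices are consecutive, and exchange $w_a$ and $w_b$. By minimality, both are joined by free edges to the $b-a-1$ vertices between them. Each vertex in between loses one incoming arrow and gains one, so its value is unchanged. The value of $w_a$ drops by $b-a-1$ and that of $w_b$ rises by $b-a-1$. Since $0<b-a-1<b-a=x(w_a)-x(w_b)$, this is a transfer, contradicting that $x$ is balanced.
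\end{proof}

We now fix a partition of $V$ into nonempty independent sets $V_1,\dots,V_c$ of sizes $n_1,\dots,n_c$. A clique meets each $V_i$ at most once, and this bounds the sum of a function with a clique chain.

\begin{lem}\label{count}
Let $x\colon S\to\mathbb Z$ have minimum $0$ and a clique chain $Q_1,\dots,Q_q$. Put $W_i=(S\cap V_i)\setminus Q_q$. Then
\[
x(S)\leq\binom{|S|}{2}-\sum_{i=1}^c\binom{|W_i|+1}{2}.
\]
\end{lem}

\begin{proof}
List $S$ by decreasing value of $x$. Among vertices with the same value, list first those in none of the cliques $Q_t$, and then the others by increasing index of their clique. Let $T_v$ consist of $v$ and the vertices listed after it.

Let $v\in S\cap V_i$. Let $t$ be the index of the clique containing $v$ or, if there is none, any index with $j_t\leq x(v)\leq j_{t-1}$. The set $T_v$ contains the vertices of $Q_t$ with value at most $x(v)$, and all vertices of $Q_{t+1},\dots,Q_q$. These are $x(v)+1+(q-t)$ vertices. At most $q-t$ of them lie in $W_i$, namely at most one from each of $Q_t,\dots,Q_{q-1}$. Hence
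\[
|T_v|-1\geq x(v)+|T_v\cap W_i| .
\]
Summed over $v\in S$, the left hand side gives $\binom{|S|}{2}$. The last term is nonnegative, and its sum over $v\in W_i$ is $\binom{|W_i|+1}{2}$.
\end{proof}

For an integer $k$ and $a=(a_1,\dots,a_c)$, put
\begin{align*}
P^0(k,a)&=\binom{k+2}{2}-\sum_{i=1}^c\binom{a_i+1}{2},\\
P^1(k,a)&=\binom{d-k-1}{2}-\sum_{i=1}^c\binom{n_i-a_i}{2}.
\end{align*}

\begin{prop}\label{dominate}
Let $D$ be a divisor on $\Gamma$ with $h^0(D)\geq1$ and $h^1(D)\geq1$. There are integers $0\leq k\leq d-3$ and $0\leq a_i\leq n_i-1$ such that
\[
h^0(D)\leq P^0(k,a)\qquad\text{and}\qquad h^1(D)\leq P^1(k,a).
\]
\end{prop}

\begin{proof}
Let $x\in X(D)$ be a balanced vector attaining the minima in Proposition \ref{formula}. It takes both positive and negative values. Let $Q_1,\dots,Q_q$ be a clique chain for $x$, and let $t$ be the least index with $j_t<0$. Then $Q=Q_t$ contains a vertex $z$ with $x(z)=0$. Put
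\[
S=\{v\mid x(v)\geq0\},\qquad T=\{v\mid x(v)<0\}\cup\{z\},\qquad k=|S|-2 .
\]
We have $|T|=d-k-1$. Both sets have at least two elements, so $0\leq k\leq d-3$.

The sequence $Q_1,\dots,Q_{t-1},Q\cap S$ is a clique chain for $x|_S$, and $Q_q,\dots,Q_{t+1},Q\cap T$ is one for $-x|_T$. With $b_i=|(S\cap V_i)\setminus Q|$ and $b_i'=|(T\cap V_i)\setminus Q|$, Lemma \ref{count} gives
\begin{align*}
h^0(D)&=x(S)\leq\binom{k+2}{2}-\sum_{i=1}^c\binom{b_i+1}{2},\\
h^1(D)&=-x(T)\leq\binom{d-k-1}{2}-\sum_{i=1}^c\binom{b_i'+1}{2}.
\end{align*}
Finally, $b_i+b_i'=|V_i\setminus Q|\geq n_i-1$. Hence $a_i=\min\{b_i,n_i-1\}$ satisfies $a_i\leq b_i$ and $n_i-a_i\leq b_i'+1$, and the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=K_{n_1,\dots,n_c}$, partitioned into its classes, and let $1\leq r<g$. From
\[
\binom{k+2}{2}-\binom{d-k-1}{2}=kd-\binom{d-1}{2}+1
\]
and $\binom{n_i-a_i}{2}-\binom{a_i+1}{2}=\binom{n_i}{2}-a_in_i$, we get
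\begin{equation}\label{euler}
P^0(k,a)-P^1(k,a)=kd-\sum_{i=1}^c a_in_i-g+1 .
\end{equation}

Let $D$ be a divisor of rank $r$ and degree $\gamma_r$. By \eqref{upperbound} and Riemann--Roch, $h^1(D)=g+r-\gamma_r\geq1$. Choose $(k,a)$ as in Proposition \ref{dominate} and put $h=P^0(k,a)-r-1\geq0$. Then \eqref{constraint} holds, and $k\geq1$ because $r\geq1$. By \eqref{euler},
\[
\gamma_r=g+r-h^1(D)\geq g+r-P^1(k,a)=kd-\sum_{i=1}^c a_in_i-h\geq\delta_r .
\]
The opposite inequality is \eqref{upperbound}.
\end{proof}

\section{Complete graphs}\label{completesec}

In this section $\Gamma=K_d(\ell)$, so that $K_\Gamma=(d-3)H$.

\begin{proof}[Proof of Theorem \ref{complete}]
We apply Theorem \ref{main} with all $n_i=1$, which forces all $a_i=0$. Thus $\gamma_r$ is the minimum of $kd-\frac{k(k+3)}{2}+r$ over the integers $1\leq k\leq d-3$ with $\frac{k(k+3)}{2}\geq r$. This expression is increasing in $k$ in that range. The minimum is therefore attained at the least possible $k$, which is the one with $h\leq k$. This proves the formula.

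If $E$ is effective of degree $h$, then $kH-E$ has rank at least $r$ by Proposition \ref{existence}. The rank is exactly $r$, since $\gamma_{r+1}>\gamma_r$.

Conversely, let $D$ have degree $kd-h$ and rank $r$. By Riemann--Roch and \eqref{euler},
\[
h^0(D)=\binom{k+2}{2}-h>\binom{k+1}{2}\qquad\text{and}\qquad h^1(D)=\binom{d-k-1}{2}\geq1 .
\]
Suppose that $|kH-D|=\emptyset$, that is, $h^1(D+(d-3-k)H)=0$. By Proposition \ref{formula}, some $x\in X(D)$ satisfies
\begin{equation}\label{minbound}
\min x\geq-(d-k-3),
\end{equation}
and by Remark \ref{balance} we may take $x$ balanced. We have $\sum x(v)^+\geq h^0(D)$ and $\sum x(v)^-\geq h^1(D)$. By Proposition \ref{cliques}, the values of $x$ form an interval, which contains $0$. So the $i$-th smallest positive entry is at most $i$, and the same holds for the absolute values of the negative entries.

Since $\sum x(v)^+>\binom{k+1}{2}$, there are at least $k+1$ positive entries. There is also a zero entry, so at most $d-k-2$ entries are negative. Now $\sum x(v)^-\geq\binom{d-k-1}{2}$ forces the negative entries to be exactly $-1,-2,\dots,-(d-k-2)$. This contradicts \eqref{minbound}. Hence $kH-D$ is equivalent to an effective divisor $E$ of degree $h$.
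\end{proof}

\begin{rem}\label{noether}
For $h=0$ we see that $kH$ has rank $\frac{k(k+3)}{2}$ for all lengths, as was expected in \cite[Section 6]{CP}.

Applying Theorem \ref{complete} to $K_\Gamma-D$ gives a dual statement. If $0\leq k\leq d-4$ and $0\leq m\leq d-k-3$, then a divisor $D$ of degree $kd+m$ has the maximal rank $\frac{k(k+3)}{2}$ if and only if $D\sim kH+E$ with $E\geq0$. Together, the two statements describe the divisors of maximal rank in every degree from $0$ to $2g-2$, except for the degrees $k(d-1)-1$. We return to these in Example \ref{borderline}.
\end{rem}

\section{Finite graphs and plane curves}\label{curves}

A divisor on a loopless finite graph has the same rank on the corresponding metric graph with unit lengths \cite[Theorem 1.3]{HKN}. This allows us to pass to finite graphs.

\begin{cor}\label{finite}
Every subdivision $G'$ of the finite graph $K_{n_1,\dots,n_c}$ has the gonality sequence given in Theorem \ref{main}.
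\end{cor}

\begin{proof}
The metric graph corresponding to $G'$ is $K_{n_1,\dots,n_c}(\ell)$ for an integer vector $\ell$, so $\gamma_r(G')\geq\delta_r$ for $r<g$. Equality holds because the divisors $D_{k,a}-h(v)$ are supported on vertices. For $r\geq g$ we use the Riemann--Roch Theorem of \cite{BN}.
\end{proof}

\begin{rem}
Baker proved that a metric graph of genus $g$ satisfies $\gamma_r\leq s$ whenever $g-(r+1)(g-s+r)\geq0$, and conjectured the same for finite graphs \cite[Theorem 3.20 and Conjecture 3.9]{Bak}. By Theorem \ref{main} and Corollary \ref{finite}, this Brill--Noether existence conjecture holds for all subdivisions of complete multipartite graphs.
\end{rem}

We now turn to curves over $\mathbb C$. Let $Y$ be the blow-up of $\mathbb P^2$ at any distinct points $p_1,\dots,p_c$, with $c\geq2$. Denote by $L$ the class of a line and by $Z_i$ the exceptional curves. The gonality $\gamma_1$ of singular plane curves has been studied in \cite{CK,OS}. The following result concerns the whole sequence, and its proof follows the degeneration argument used in \cite{CDJP} for $\mathbb P^1\times\mathbb P^1$.

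\begin{cor}\label{plane}
Let $n_i\geq1$ and $d=\sum n_i$. A general member of $\Lambda=|dL-\sum n_iZ_i|$ is a smooth irreducible curve with the gonality sequence given in Theorem \ref{main}.
\end{cor}

\begin{proof}
The system $\Lambda$ is base point free, since its class is $\sum n_i(L-Z_i)$. Let $C_0\in\Lambda$ be the union of the strict transforms of $n_i$ general lines through each point $p_i$. It is a connected nodal curve with smooth rational components and dual graph $K_{n_1,\dots,n_c}$. The number $h^0(\mathcal O_C)=1+h^1(Y,\mathcal O_Y(-C))$ is the same for all $C\in\Lambda$, so every smooth member is irreducible, of genus $g$.

Let $C$ be a smooth member. Its image in $\mathbb P^2$ is irreducible of degree $d$. Thus, for $k<d$, the sections of $kL-\sum a_iZ_i$ restrict injectively to $C$. They give a linear system of degree $kd-\sum a_in_i$ and rank at least $P^0(k,a)-1$. Subtracting $h$ points, we get $\gamma_r(C)\leq\delta_r$ for $r<g$.

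By Bertini's Theorem there is a smooth member $C_\infty$ avoiding the nodes of $C_0$. Let $F_0$ and $F_\infty$ be equations of the two curves. The family $F_0+tF_\infty=0$ over $\mathbb C[[t]]$ has smooth generic fiber. Its total space is regular, because near a node of $C_0$ it has the form $t=yz$ in local coordinates $y,z$. By Baker's Specialization Lemma \cite[Section 2]{Bak}, a divisor on the geometric generic fiber specializes to a divisor on the metric dual graph with the same degree and at least the same rank. By Theorem \ref{main}, the geometric generic fiber satisfies $\gamma_r\geq\delta_r$ for all $r<g$. These inequalities are open conditions in a family of smooth curves \cite[Proposition 3.4]{LM}, so they hold for a general member of $\Lambda$.
\end{proof}

We do not know whether the conclusion holds for every smooth member of $\Lambda$.

\section{What about splitting types?}\label{splitting}

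Following \cite{Aono}, we say that a divisor $D$ on $K_d(\ell)$ has \emph{splitting type} $e_1\geq\dots\geq e_d$ if
\[
h^0(D+jH)=\sum_{i=1}^d(e_i+j+1)^+\qquad\text{for all } j\in\mathbb Z .
\]
It is shown in \cite{Aono} that every divisor on the finite graph $K_d$ has a splitting type. The types that occur are those with $e_i-e_{i+1}\leq1$ for all $i$, as on a plane curve \cite{LV}. The absence of gaps in Proposition \ref{cliques} is the counterpart of this condition.

\begin{rem}
Each of these types occurs for all lengths. Take $D=\sum(e_i+i-1)(v_i)$ as in \cite{Aono}. The order $v_1\prec\dots\prec v_d$ gives the vector with entries $e_i+1$, so $h^0(D+jH)\leq\sum(e_i+j+1)^+$. The coefficients of $D$ are nondecreasing, so Lemma \ref{vertex} gives $h^0(D+jH)\geq\sum_{i\leq s}(e_i+j+1)$ for every $s$. Hence equality holds.
\end{rem}

However, a divisor need not have a splitting type at all. To see this, write $d=n+m$ with $m\geq1$. Let $\Gamma_0$ be obtained from $K_n$ by attaching $m$ pendant edges at a vertex $w$, all lengths being one. Let $\Gamma_\lambda$ be the complete metric graph on the same $d$ vertices obtained by adding the missing edges with length $\lambda$, and let $B$ be the sum of their midpoints. We denote by $\rho\colon\Gamma_0\to K_n$ the contraction of the pendant edges and by $H_0$ the sum of the vertices of $K_n$. Note that $\rho_*H=H_0+m(w)$.

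\begin{lem}\label{long}
Let $A$ be a divisor supported on the vertices. For all sufficiently large $\lambda$, the divisor $A+B$ on $\Gamma_\lambda$ has the same $h^0$ and the same $h^1$ as the divisor $\rho_*A$ on $K_n$.
\end{lem}

\begin{proof}
The two divisors have the same $\chi$, and contracting pendant edges preserves ranks. So it is enough to compare $h^0(A+B)$ on $\Gamma_\lambda$ with $h^0(A)$ on $\Gamma_0$.

Let $f$ be a rational function on $\Gamma_0$ with $\max f-\min f<\lambda/2$. We extend it over a new edge $uv$ with $f(u)\leq f(v)$ as follows. It is constant from $u$ to the midpoint, then has slope one until it reaches the value $f(v)$, and then is constant again. Adding the divisor of the extension to $A+B$ gives $A+\ddiv(f)+B'$, where $\ddiv(f)$ is computed on $\Gamma_0$ and $B'$ has one chip in the interior of each new edge.

For large $\lambda$ we can apply this to any given finite set of functions. First take a function producing a minimizing vector for $A$ in Proposition \ref{formula}. The same vector lies in $X(A+B)$, so $h^0(A+B)\leq h^0(A)$. Next, for each effective divisor $E$ supported on the vertices with $\deg(E)<h^0(A)$, take a function with $A-E+\ddiv(f)\geq0$. Then $|A+B-E|\neq\emptyset$, so $h^0(A+B)\geq h^0(A)$ by Theorem \ref{luo}.
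\end{proof}

\begin{exam}
Let $d\geq9$ and $m=2$, so $n\geq7$. Take $D=2H_0+B$ with $\lambda$ large. By Theorem \ref{complete}, the graph $K_n$ has $\gamma_1=n-1$ and $\gamma_{10}=4n-4>3n+2$. Lemma \ref{long} then gives
\begin{align*}
h^0(D-H)&=h^0_{K_n}\big(H_0-2(w)\big)\leq1,\\
h^0(D)&=h^0_{K_n}(2H_0)=6,\\
h^0(D+H)&=h^0_{K_n}\big(3H_0+2(w)\big)\leq10 .
\end{align*}
The function $j\mapsto h^0(D+jH)$ is not convex, so $D$ has no splitting type.
\end{exam}

The same construction accounts for the exceptional degrees in Remark \ref{noether}. On a smooth plane curve, a divisor of degree $k(d-1)-1$ and maximal rank is equivalent to $(k-1)H+E$ or to $kH-E$, where $H$ is a line section and $E\geq0$ \cite[Theorem 2.1]{Har}. This part of Noether's theorem fails for metric graphs.

\begin{exam}\label{borderline}
Let $2\leq k\leq d-4$ and $m=1$. Take $D=(k-1)H_0+B$ with $\lambda$ large. Its degree is $(k-1)(d-1)+d-2=k(d-1)-1$. By Lemma \ref{long} we have $h^0(D)=\binom{k+1}{2}$, which is maximal in this degree by Theorem \ref{complete}. Since $(d-4)H_0$ is the canonical divisor of $K_{d-1}$, we also find
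\begin{align*}
h^0\big(D-(k-1)H\big)&=h^0_{K_{d-1}}\big(-(k-1)(w)\big)=0,\\
h^0(kH-D)&=h^1\big(D+(d-3-k)H\big)\\
&=h^1_{K_{d-1}}\big((d-4)H_0+(d-3-k)(w)\big)=0 .
\end{align*}
So $D$ is of neither of the two classical forms.
\end{exam}

The divisors of maximal rank in these exceptional degrees do not compute any term of the gonality sequence, and we have not classified them.

\end{document}
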